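# Radiative soliton ratchets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a kink in a periodic potential under a weak harmonic force and weak damping. We construct phase-locked travelling solutions of the full field equation and obtain their velocity with controlled errors. For driving frequencies in the phonon band, the recoil of the emitted radiation sustains a velocity of order one at arbitrarily small amplitude, and no internal mode is needed. For frequencies in the gap, this recoil competes with the drift induced by the damping. For the weakly asymmetric double sine-Gordon equation we prove that, apart from isolated frequencies, the two effects are opposed exactly when the order $N$ of the first radiating harmonic is even. The current then reverses at a damping proportional to the $(N-1)$th power of the amplitude.

PACS numbers: 05.45.Yv, 05.60.Cd, 63.20.Pw

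---

A ratchet converts a force of zero mean into directed motion [1], and in an extended system the moving object can be a topological soliton [2]. Salerno and Quintero [3] found numerically that the kink of the asymmetric double sine-Gordon equation (ADSGE) drifts under a harmonic force. They ascribed the drift to an internal mode, coupled to translation by the damping, and concluded that no ratchet exists without such a mode. Their velocities were small. They also observed a current reversal at low damping, suggested that phonons cause it, and left its explanation open. Related effects were found for other asymmetric kinks [4] and for biharmonic forces [5]. The closest analytical result is the collective coordinate formula of Ref. [6], which gives a velocity quadratic in the amplitude and linear in a small damping. It omits phonons and cannot change sign, although the simulations in the same work link the reversal to phonons. For the damped sine-Gordon equation (SGE) with a single harmonic, collective coordinates predict no drift [7]. Drift was nevertheless found on a ring, where it was explained by emitted waves that return to the kink [8]. The emission of waves by kinks and the force of waves on kinks have long been studied by formal perturbation theory [9].

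In this Letter we treat the weakly damped ratchet on the infinite line without an ansatz, keeping all phonons. We prove an existence theorem and a velocity law for general potentials, both in the phonon band and in the gap. We then evaluate the law near the sine-Gordon limit. This shows that the ratchet needs no internal mode, that an arbitrarily weak force can sustain any velocity below the limiting one, and that the low-damping reversal obeys a parity rule. The results concern exact phase-locked solutions; their uniqueness and stability are not proved.

Our model is

$$\phi_{tt}-\phi_{xx}+U'(\phi)=-\alpha\phi_t+\epsilon\cos\omega t,\qquad x\in\mathbb R,\tag{1}$$

with $\alpha,\epsilon>0$. The potential $U\ge0$ is real analytic and $2\pi$-periodic. It vanishes only at $\phi_0$ (mod $2\pi$), and $m^2=U''(\phi_0)>0$. The family of Ref. [3],

$$U'(\phi)=\sin\phi+\lambda\sin(2\phi+\theta),\tag{2}$$

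gives the SGE for $\lambda=0$ and the ADSGE for $\theta=\pi/2$. Let $K$ be the static kink from $\phi_0$ to $\phi_0+2\pi$, with mass $M=\int K'^2$. Its small oscillations are governed by

$$L=-\partial^2+m^2+W,\qquad W=U''(K)-m^2=O(e^{-m|x|}).\tag{3}$$

Internal modes are eigenvalues of $L$ in $(0,m^2)$.

We assume that no multiple of $\omega$ equals $m$, and define $N$ by $(N-1)\omega<m<N\omega$. By the implicit function theorem, Eq. (1) has a uniform periodic solution $\phi_0+b(\omega t)$ with $b=O(\epsilon)$. It is analytic in small $(\epsilon,\alpha)$, and even in $t$ when $\alpha=0$. A *locked kink* of velocity $V$ is a classical solution with

$$\phi(x+2\pi V/\omega,\,t+2\pi/\omega)=\phi(x,t)$$

that tends exponentially to $\phi_0+b$ on the left and to $\phi_0+2\pi+b$ on the right. We use the variables

$$\gamma=(1-V^2)^{-1/2},\quad \Omega=\gamma\omega,\quad q=\Omega V,\quad \xi=\gamma(x-Vt),\quad \tau=\omega t-q\xi .\tag{4}$$

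A locked kink is $2\pi$-periodic in $\tau$.

The coefficients of the velocity law come from linear problems. For $N=1$, put $k=\sqrt{\Omega^2-m^2}>|q|$ and define outgoing amplitudes $a_\pm$ by

$$(L-\Omega^2)u=e^{iq\xi},\qquad u\simeq\frac{e^{iq\xi}}{m^2-\omega^2}+a_\pm e^{\mp ik\xi}\quad(\xi\to\pm\infty).\tag{5}$$

The recoil coefficient is

$$F(V)=\tfrac12k\left[(k-q)|a_-|^2-(k+q)|a_+|^2\right].\tag{6}$$

For $N\ge2$ we assume that $n^2\omega^2$ is not an eigenvalue of $L$ for $0<n<N$. We solve successively

$$(L-n^2\omega^2)u_n=\delta_{n1}-\Big[U'\Big(K+\sum_{j<n}u_j\zeta^j\Big)\Big]_n,\qquad n=1,\dots,N,\tag{7}$$

where $[\,\cdot\,]_n$ is the coefficient of $\zeta^n$. For $n<N$ we take the bounded solution, which is real. For $n=N$ we require $u_N\simeq\text{const}+a_\pm e^{\mp ikx}$, with $k=\sqrt{N^2\omega^2-m^2}$. We then put

$$F=2^{1-2N}k^2\left(|a_-|^2-|a_+|^2\right),\qquad D=\omega^2\int u_1'\,\frac{\partial u_1}{\partial(\omega^2)}\,dx .\tag{8}$$

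The physical picture is as follows. In a locked state the mean momentum of the whole field vanishes. The $N$th harmonic is emitted with amplitude of order $\epsilon^N$ and travels a distance of order $1/\alpha$. It therefore stores a momentum of order $\epsilon^{2N}/\alpha$, which the kink must balance. The oscillations bound to the kink contribute only through a phase lag of order $\alpha$. Radiation thus dominates at low damping. The precise statements are these.

**Theorem 1.** *Let $\omega>m$.*

*(a) If $0<|V|<1$ and $VF(V)>0$, then for every small $\epsilon$ there is a damping*

$$\alpha=\epsilon^2\left[\frac{F(V)}{M\gamma V}+O(\epsilon)\right]\tag{9}$$

*for which Eq. (1) has a locked kink of velocity exactly $V$.*

*(b) Let $\mu>0$, and let $M\gamma V-\mu F(V)$ have opposite signs at the ends of a compact interval in $(-1,1)\setminus\{0\}$. For small $\epsilon$ and $\alpha=\epsilon^2/\mu$, there is a locked kink with velocity in that interval.*

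In particular, if $F(0)\ne0$ and $\mu$ is small and fixed, there are kinks with $V\simeq\mu F(0)/M$ however small $\epsilon$ is.

**Theorem 2.** *Let $N\ge2$. If $\epsilon$ and $\alpha$ are small and $\alpha\ge\epsilon^N$, there is a locked kink with*

$$MV=\epsilon^2\alpha\,[D+O(\epsilon+\alpha)]+\frac{\epsilon^{2N}}{\alpha}\,[F+O(\epsilon+\alpha)].\tag{10}$$

*Suppose that $DF<0$, and put $\alpha_{cr}=\sqrt{-F/D}\;\epsilon^{N-1}$. Then $V$ has the sign of $F$ for $\alpha<(1-C\epsilon)\alpha_{cr}$ and the sign of $D$ for $\alpha>(1+C\epsilon)\alpha_{cr}$. For some damping between these values there is a locked kink with $V=0$.*

**Theorem 3.** *Consider the family (2), with $\omega$ and $\theta$ fixed.*

*(a) For $\lambda=0$ and $\omega>1$,*

$$F(V)=\frac{\pi^2}{8k\Omega^2}\left[\frac{k-q}{\sinh^2\frac\pi2(k-q)}-\frac{k+q}{\sinh^2\frac\pi2(k+q)}\right].\tag{11}$$

*Theorem 1(a) then applies to every $V$ with $0<|V|<1$.*

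*(b) For $\omega>1$ and $k=\sqrt{\omega^2-1}$,*

$$F(0)=-\frac{2\pi^3\lambda\sin\theta}{3\sinh^2(\pi k/2)\cosh\pi k}+O(\lambda^2).\tag{12}$$

*If $\lambda$ is small and $\lambda\cos\theta<0$, the kink has no internal mode. If also $\sin\theta\neq0$, it is nevertheless a ratchet, with $F(0)\ne0$.*

*(c) Let $\theta=\pi/2$ and $N\ge2$. For all $\omega\in(1/N,1/(N-1))$ except isolated values, and all sufficiently small $\lambda\ne0$,*

$$\operatorname{sign}D=-\operatorname{sign}\lambda,\qquad \operatorname{sign}F=(-1)^N\operatorname{sign}\lambda .\tag{13}$$

*Thus, in the range of Theorem 2, the current (10) reverses if and only if $N$ is even.*

We prove Theorems 1 and 2 together, using $\xi$ as the evolution variable [10] and simplifying the nonlinearity by normal forms [11]. There are two parameter ranges, and all constants are uniform in each.

- Case I: $N=1$, while $V$ and $\epsilon^2/\alpha$ lie in compact subsets of $(-1,1)\setminus\{0\}$ and $(0,\infty)$.
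- Case II: $N\ge2$, $|V|\le\epsilon$ and $\alpha\ge\epsilon^N$.

In both cases $\delta=\epsilon+\alpha$ is small. For $f=\sum f_ne^{in\tau}$ we set $\|f\|=\sup_n(1+|n|)^4|f_n|$, so that $\|fg\|\le C\|f\|\|g\|$. We call $f$ *localized* if $\|f(\xi)\|\le Ce^{-\beta_0|\xi|}$, where $\beta_0>0$ is small and fixed.

Add an auxiliary force $cK'(\xi)$ to the right side of Eq. (1), and write $\phi=K(\xi)+b+\psi(\xi,\tau)$. Then

$$(\mathcal L+W)\psi=(c+\alpha\gamma V)K'-\big[U'(K+b+\psi)-U'(K)-U'(\phi_0+b)-U''(K)\psi\big],\tag{14}$$

where $\mathcal L=\Omega^2\partial_\tau^2-\partial_\xi^2+m^2+\alpha\gamma(\Omega\partial_\tau-V\partial_\xi)$. The momentum $\mathcal P=-\int\phi_t\phi_x\,dx$ satisfies

$$d\mathcal P/dt=-\alpha\mathcal P-2\pi\epsilon\cos\omega t-c\int K'\phi_x\,dx .$$

For a decaying, $\tau$-periodic $\psi$ of size $O(\epsilon)$, the time average $P$ of $\mathcal P$ therefore obeys $\alpha P=-c\,[M+O(\epsilon)]$. Hence the auxiliary force vanishes exactly when $P=0$. The term $b_t$ in $\phi_t$ averages out of $P$, and we get

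$$P=\gamma V[M+O(\epsilon)]+Q[\psi],\qquad Q[\psi]=-\gamma\int\big\langle(\Omega\psi_\tau-V\psi_\xi)(\psi_\xi-q\psi_\tau)\big\rangle\,d\xi ,\tag{15}$$

where the brackets average over $\tau$.

We first separate the part of $\psi$ that does not radiate. Expanding Eq. (14) in $\epsilon$ at fixed $(\alpha,V)$ gives

$$(\mathcal L+W)\psi_j=c_jK'+s_j .$$

The source $s_j$ is localized, is determined by the lower orders, and contains only harmonics $|n|\le j$. For $j<N$ there is a unique localized solution with $\int K'\langle\psi_j\rangle=0$. Indeed, at $\alpha=V=0$ the operators $L-n^2\omega^2$ are invertible for $0<|n|<N$, and $c_j$ removes the obstruction at $n=0$. Invertibility persists for small $\alpha$ and $V$.

At $\alpha=V=0$ the $\psi_j$ and $s_N$ are even in $\tau$. In the localized norm, with first derivatives, they are smooth in $\alpha$ and Lipschitz in $V$, after decreasing $\beta_0$ to absorb $|e^{iq\xi}-1|\le|q\xi|$.

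Put $\psi^\ell=\sum_{j<N}\epsilon^j\psi_j$, which is zero in case I. Let $\psi=\psi^\ell+r$ and $c_*=c+\alpha\gamma V-\sum_{j<N}\epsilon^jc_j$. For $\|r\|=O(\epsilon^N)$, Eq. (14) becomes

$$\mathcal Lr=-\big[U'(\phi_0+b+r)-U'(\phi_0+b)-m^2r\big]-Wr+c_*K'+\epsilon^Ns_N+O(\epsilon^{N+1}e^{-\beta_0|\xi|}).\tag{16}$$

On the harmonic $n$, the equation $\mathcal Lr=0$ has solutions $e^{\nu_{n\pm}\xi}$ with $\operatorname{Re}\nu_{n+}<0<\operatorname{Re}\nu_{n-}$. Uniformly in $n$ we have $\nu_{n\pm}=\nu^0_{n\pm}+O(\alpha)$. For the *closed* harmonics, $|n|<N$, the exponents are $\nu^0_{n\pm}=\mp\sqrt{m^2-n^2\Omega^2}$. For the *open* ones, $|n|\ge N$,

$$\nu^0_{n\pm}=\mp ik_n,\quad k_n=\operatorname{sign}(n)\sqrt{n^2\Omega^2-m^2},\quad \operatorname{Re}\nu_{n\pm}=\mp\frac{\alpha\gamma}2\Big(\frac{n\Omega}{k_n}\pm V\Big)+O(\alpha^2).\tag{17}$$

Define $y$ by $r_n=y_{n+}+y_{n-}\equiv(\Sigma y)_n$ and $r_n'=\nu_{n+}y_{n+}+\nu_{n-}y_{n-}$. Then $\mathcal Lr=f$ is equivalent to

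$$y'=\Lambda y+Jf,\qquad \Lambda=\operatorname{diag}(\nu_{n\pm}),\qquad (Jf)_{n\pm}=\pm\frac{f_n}{\nu_{n-}-\nu_{n+}}.\tag{18}$$

Real fields correspond to $y_{-n,\pm}=\bar y_{n\pm}$, and we use the same weighted norm for $y$.

The bracket in Eq. (16) has relative size $\epsilon$ and acts over a distance $1/\alpha$, so it is not a small perturbation as it stands. To simplify it we regard $\zeta_\pm=\epsilon e^{\pm iq\xi}$ as two further variables, with harmonics $\pm1$ and exponents $\pm iq$. At $\alpha=0$, $b$ is a power series in $\zeta_\pm e^{\pm i\tau}$. We call the $\zeta_\pm$ *principal* variables. In case I the components with $|n|=1$ are also called principal. The superscript $\perp$ denotes the nonprincipal components. Let $d=3$ in case I and $d=N+1$ in case II, so that $\epsilon^{d-1}\le C\alpha$.

**Lemma.** *Consider Eq. (16) at $\alpha=0$, with only the bracket kept on the right. There is a reality-preserving change of variables $y=\eta+\mathcal T(\zeta,\eta)$, continuous in $V$, with the following properties for $\|\eta\|=O(\epsilon)$. One has $\|\mathcal T\|\le C\epsilon\|\eta\|$ and $\|\partial_\eta\mathcal T\|\le C\epsilon$, and*

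$$\eta'=(\Lambda^0+iE)\eta+R^0 .\tag{19}$$

*Here $E=E(\eta)=O(\epsilon^2)$ is real and diagonal, and vanishes on closed harmonics. The closed part of $R^0$ is $O(\epsilon\|\eta\|)$, and its open part is $O(\epsilon^d\|\eta\|+\epsilon\|\eta^\perp\|^2)$.*

*Proof.* Every monomial of the nonlinearity contains a component of $y$, and the harmonics of its factors add up to the output harmonic $n$. A polynomial map with this property and uniformly bounded coefficients is bounded in our norm. Compositions of such maps are of the same kind.

Let $\Delta$ be the sum of the exponents of the factors minus the exponent of the output. A monomial is removed by inserting it in $\mathcal T$, divided by $\Delta$. If $B$ is the nonlinearity and $B_*$ the part so removed, the new nonlinearity is

$$(1+\partial_\eta\mathcal T)^{-1}[B(\eta+\mathcal T)-B_*(\eta)],$$

which contains no unbounded operator.

We proceed by increasing degree and treat open outputs only. We remove all quadratic monomials. Up to degree $d$, we then remove those with at most one nonprincipal factor. The exceptions are the *trivial* monomials, which are the output variable times squared moduli of principal variables. The divisors are as follows.

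(i) If exactly one factor is closed, $|\operatorname{Re}\Delta|$ is bounded below. If a quadratic monomial has two closed factors, $|\Delta|\ge|k_n|$. From now on no factor is closed.

(ii) For a product of two components of $y$, the three harmonics have absolute values $j\le l$ and $j+l$. The numbers $e_j=j\Omega-k_j=m^2/(j\Omega+k_j)$ decrease with $j$. Hence

$$|\Delta|\ge k_{j+l}-k_j-k_l=e_j+e_l-e_{j+l}\ge \frac{m^2}{2\Omega|n|}.$$

The factor $O(1/|n|)$ in $J$ compensates this small divisor.

(iii) Consider one component of $y$ times factors $\zeta_\pm$ of total harmonic $l$, with $|l|\le N$. The open harmonics $n$ and $n-l$ have the same sign, so $|k_n-k_{n-l}|\ge|l|\Omega$. For $l\ne0$ this gives $|\Delta|\ge\Omega-|q|$. For $l=0$, either $|\Delta|=2|k_n|$ or the monomial is trivial. This completes case II and the quadratic terms of case I.

(iv) In case I there remain cubic monomials with two principal factors, of total harmonic $l\in\{0,\pm2\}$, and a third, open factor.

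Suppose first that all four harmonics are $\pm1$. Then $\Delta=\pm i(p_1+p_2-p_3-p_4)$ with $p_j\in\{q,k,-k\}$. Since $0<|q|<k$, the six sums $2q$, $q\pm k$, $0$, $\pm2k$ are distinct. So only trivial monomials resonate.

Otherwise $n$ and $n-l$ have the same sign. For $l=\pm2$ we get $|\Delta|\ge2\Omega-2k$. For $l=0$ we have $|n|\ge2$, and either $|\Delta|\ge2k_2-2k$ or $|\Delta|$ is a difference of two of $q,k,-k$. The latter vanishes only for a trivial monomial.

Thus $\mathcal T$ has bounded coefficients, and the remaining nontrivial terms obey the stated bounds. Finally, the system is reversible under $(\xi,\tau)\to(-\xi,-\tau)$, which exchanges variables with opposite harmonics and exponents. Each step preserves this symmetry. The coefficients of a trivial monomial in the equations for $\eta_{n\pm}$ and $\eta_{-n,\pm}$ are therefore opposite. By reality they are also complex conjugate, hence imaginary. They make up $iE$. ∎

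We now apply this change of variables to the full Eq. (16). By Eq. (17) we can take $\beta$ to be a small multiple of $\alpha$ with $|\operatorname{Re}\nu_{n\pm}|\ge2\beta$ for all $n$. Put $\|\eta\|_\beta=\sup_\xi e^{\beta|\xi|}\|\eta(\xi)\|$. We work with real fields, with continuous components, in the convex set

$$\|\eta\|_\beta\le C_0\epsilon^N,\qquad |c_*|\le C_0\epsilon^N,\qquad\text{and, in case I,}\quad\|\eta^\perp\|_\beta\le\epsilon^{3/2}.\tag{20}$$

On this set $\|\eta^\perp\|_\beta^2\le C\alpha\epsilon^N$ in both cases. Restoring the damping replaces $\Lambda^0$ by $\Lambda$, with an error $O(\alpha\epsilon\|\eta\|)$. So Eq. (16) takes the form

$$\eta'=(\Lambda+iE)\eta+J\big(\epsilon^Ns_N+c_*K'-W\Sigma\eta\big)+R .\tag{21}$$

The remainder $R$ is the sum of an open part $O(\alpha\epsilon^{N+1}e^{-\beta|\xi|})$, a closed part $O(\epsilon^{N+1}e^{-\beta|\xi|})$, and a part $O(\epsilon^{N+1}e^{-\beta_0|\xi|})$.

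Let $\mathcal G$ be the inverse of $\partial_\xi-\Lambda-iE$ that integrates the $+$ components from $-\infty$ and the $-$ components from $+\infty$. Because $E$ is real, the modulus of its kernel does not depend on $E$. In the norm $\|\cdot\|_\beta$, $\mathcal G$ is $O(1/\alpha)$ on open harmonics. It is $O(1)$ on closed harmonics and on localized sources. Hence $\|\mathcal GR\|_\beta\le C\epsilon^{N+1}$.

Given $(\eta,c_*)$ in the set (20), we freeze $E$ and $R$ and solve the linear problem

$$\hat\eta=\mathcal GJ\big(\epsilon^Ns_N+\hat cK'-W\rho\big)+\mathcal GR,\qquad \rho=\Sigma\hat\eta,\qquad \int K'\rho_0=0 .\tag{22}$$

With $\Gamma=\Sigma\mathcal GJ$, this reduces for each $n$ to

$$(1+\Gamma_nW)\rho_n-\delta_{n0}\,\hat c\,\Gamma_0K'=\big(\epsilon^N\Gamma s_N+\Sigma\mathcal GR\big)_n .$$

We solve it in the norm $\sup e^{-m|\xi|/2}|\rho_n|$. The kernel of $\Gamma_n$ differs from the free outgoing or decaying kernel $\Gamma^0_n$ by at most $C\delta(1+|\xi-\xi'|)$. So $\Gamma_nW=\Gamma^0_nW+O(\delta)$, uniformly in $n$. The operator $\Gamma_n^0W$ is compact, and its norm is $O(1/|n|)$ for large $n$. It therefore suffices to show that each limiting homogeneous problem has only the zero solution.

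- For open $n$, a solution is a purely outgoing solution of $L\rho_n=n^2\Omega^2\rho_n$. Constancy of $\operatorname{Im}\bar\rho_n\rho_n'$ forces both amplitudes, and then $\rho_n$, to vanish.
- For closed $n\ne0$, a solution is an eigenfunction, which we have excluded.
- For $n=0$, the equation $L\rho_0=\hat cK'$ forces $\hat c=0$ and $\rho_0\propto K'$. The constraint then gives $\rho_0=0$.

The same argument shows that Eqs. (5) and (7) are uniquely solvable. We conclude that Eq. (22) has a unique solution, and that

$$\|\hat\eta-\epsilon^N\mathcal GJf\|_\beta+|\hat c-\epsilon^Nc^0|\le C\delta\epsilon^N,\qquad f=s_N+c^0K'-W\rho^0 .\tag{23}$$

Here $(\rho^0,c^0)$ is the outgoing or decaying solution of $(\Omega^2\partial_\tau^2+L)\rho^0=s_N+c^0K'$ with the same constraint. The function $f$ is localized and has harmonics $|n|\le N$; in case I it has only $n=\pm1$. The leading terms in Eq. (23) are bounded independently of $C_0$. For large $C_0$ and small $\delta$, the set (20) is thus mapped into itself.

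To impose $P=0$, let $(\alpha,V)$ run over a segment, labelled by $p\in[0,1]$, on which $\alpha$ varies by at most a fixed factor. We keep $\beta$ constant on it. We evaluate $P$ on the set (20) by expressing $r$ and $r'$ through $y$. We extend our map by sending $p$ to the point of $[0,1]$ nearest to $p-P$.

Use the topology of locally uniform convergence of each component. The extended map is continuous by dominated convergence. Its image is relatively compact, since each $\hat\eta_{n\pm}$ has a bounded derivative. The Schauder–Tychonoff theorem gives a fixed point. There $\eta'$ is bounded with weight $(1+|n|)^3$, which justifies differentiating $\mathcal T$ term by term and gives a $C^2$ solution of Eq. (14).

Suppose that Eq. (23) forces $P<0$ at $p=0$ and $P>0$ at $p=1$. Then the fixed point has $0<p<1$, so $P=0$, and it is a locked kink. It remains to compute $P$ from Eq. (23).

The coefficients of $\epsilon^ne^{in\tau}$ in $b+\psi$ obey, at $\alpha=0$, Eq. (5) in case I and Eq. (7) in case II with $V=0$, up to the factor $2^{-n}$. Hence, for $\pm\xi>0$,

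$$|y_{N\pm}|=(\epsilon/2)^N|a_\pm|\,e^{\xi\operatorname{Re}\nu_{N\pm}}+O\big(\delta\epsilon^Ne^{-\beta|\xi|}+\epsilon^Ne^{-\beta_0|\xi|}\big).$$

On the opposite half-line, and for all harmonics other than $\pm N$, only the error term is present. The two tails contribute the density $2\gamma(N\Omega\pm Vk)(Nq\pm k)|y_{N\pm}|^2$ to $Q$, up to errors of the same order. Integrating with Eq. (17) gives

$$Q[r]=-\frac{\epsilon^{2N}}{\alpha}\,[F+O(\delta)].\tag{24}$$

In case I, therefore, $P=M\gamma V-(\epsilon^2/\alpha)F(V)+O(\epsilon)$. For Theorem 1(a) we fix $V$ and let $\alpha$ run between half and twice the leading term of Eq. (9). For Theorem 1(b) we fix $\alpha$ and let $V$ run over the given interval. In both cases $P$ has opposite signs at the ends of the segment, which we orient accordingly. This proves Theorem 1.

In case II we also need the localized terms. At $V=0$ the bilinear form of $Q$ vanishes on functions even in $\tau$. Moreover, at $V=0$ we have $\psi_1=\operatorname{Re}[(u-u(\infty))e^{i\tau}]$, where $u=(L-\omega^2+i\alpha\omega)^{-1}1$. Thus

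$$Q[\psi_1]=\frac\omega2\operatorname{Im}\int u\bar u'=-\alpha D+O(\alpha^2).$$

For $|V|\le\epsilon$ it follows that $Q[\psi^\ell]=-\epsilon^2\alpha[D+O(\delta)]+O(\epsilon^2|V|)$.

The cross term between $\psi^\ell$ and $r$ involves only closed harmonics. By Eq. (23) these are even in $\tau$ up to a relative error $O(\delta)$. The cross term is thus $O(\delta\epsilon^{N+1})$. Since $\epsilon^{N+1}\le\epsilon^2\alpha+\epsilon^{2N}/\alpha$, we obtain

$$P=V[M+O(\delta)]-\epsilon^2\alpha[D+O(\delta)]-\frac{\epsilon^{2N}}\alpha[F+O(\delta)].\tag{25}$$

The segment $-\epsilon\le V\le\epsilon$ gives Eq. (10), and with it the sign statements. The segment $V=0$, $\alpha_{cr}/2\le\alpha\le2\alpha_{cr}$ gives the kink with zero velocity. This proves Theorem 2.

We turn to Theorem 3. We use the standard Darboux factorization $L=A^\dagger A$, with $A=\partial+\sigma$ and $\sigma=-K''/K'$ (see, e.g., Ref. [12]). The partner operator is

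$$AA^\dagger=-\partial^2+m^2+\widetilde W,\qquad m^2+\widetilde W=-U(\ln U)''\big|_{\phi=K}.$$

Write $S=\operatorname{sech}x$ and $T=\tanh x$. For the SGE, $\sigma=T$, $\sin K=-2ST$, $\cos K=1-2S^2$ and $M=8$. For the family (2), with $\varphi=\phi-\phi_0$,

$$U=(1-\cos\varphi)\big[1+\lambda\cos\theta\,(1+\cos\varphi)-\lambda\sin\theta\sin\varphi+O(\lambda^2)\big].$$

Consequently

$$\widetilde W=\lambda\sin\theta\,(2ST+4S^3T)-4\lambda\cos\theta\,S^4+O(\lambda^2e^{-|x|/2}).\tag{26}$$

For $\lambda=0$, Eq. (5) gives $(-\partial^2-k^2)(\partial-iq)Au=S^2e^{iq\xi}$. The operator $(\partial-iq)A$ multiplies $a_\pm$ by a factor of modulus $(k\pm q)\Omega$. Since $\int S^2e^{ipx}dx=\pi p/\sinh(\pi p/2)$, we find

$$|a_\pm|=\frac{\pi}{2k\Omega\sinh\frac\pi2(k\pm q)}.\tag{27}$$

This yields Eq. (11). The function $p/\sinh^2(\pi p/2)$ decreases strictly for $p>0$, so $VF(V)>0$ for $V\ne0$. This proves part (a).

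Next take $V=0$ and any $N\ge1$. The source of $u_N$ is real, so $\chi=A\operatorname{Im}u_N$ solves $\chi''+k^2\chi=\widetilde W\chi$. The quantity $\chi'^2+k^2\chi^2$ has derivative $\widetilde W(\chi^2)'$ and tends to $k^2N^2\omega^2|a_\pm|^2$ at $\pm\infty$. Hence, exactly,

$$F=-\frac{2^{1-2N}}{N^2\omega^2}\int\widetilde W\,(\chi^2)'\,dx .\tag{28}$$

At $\lambda=0$ the function $u_n$ has parity $(-1)^{n+1}$, so $|a_+|=|a_-|\equiv|a|$. Then $\chi$ is $\pm N\omega|a|\sin kx$ for odd $N$ and $\pm N\omega|a|\cos kx$ for even $N$. This is the origin of the parity rule.

We insert Eq. (26), whose even term drops out. We have $2ST+4S^3T=-(2S+\frac43S^3)'$, and

$$\int S\cos2kx\,dx=\frac\pi{\cosh\pi k},\qquad\int S^3\cos2kx\,dx=\frac{\pi(1+4k^2)}{2\cosh\pi k}.$$

Therefore

$$F=(-1)^N\lambda\sin\theta\;\frac{32\pi}{3\cdot4^N}\,\frac{k^2(1+k^2)}{\cosh\pi k}\,|a|^2+O(\lambda^2).\tag{29}$$

For $N=1$, Eq. (27) turns this into Eq. (12).

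Whether a perturbation of the SGE creates an internal mode is known to depend on its sign [13]. Here we can check it directly. If $\lambda\cos\theta<0$, then $\int\widetilde W=\frac{16}3|\lambda\cos\theta|+O(\lambda^2)$. Using $|f(x)-f(0)|\le|x|^{1/2}\|f'\|_2$, we get for small $\lambda$

$$\int\big(|f'|^2+\widetilde W|f|^2\big)\ge(1-C|\lambda|)\|f'\|_2^2-C|\lambda|\,|f(0)|\,\|f'\|_2+|f(0)|^2\int\widetilde W\ge0 .$$

So $AA^\dagger\ge m^2$, and $L$ has no eigenvalue in $(0,m^2)$. This proves part (b).

Part (c) requires the sign of $D$ and the fact that $a\ne0$. We begin with $D$, for $\theta=\pi/2$ and any $z=\omega^2\in(0,1)$. A dot denotes $\partial/\partial z$, and we put $\kappa^2=1-z$ and $G=(\kappa^2-\partial^2)^{-1}$. Let $w=Au_1$ and $g=1+zu_1=A^\dagger w$. Then

$$(AA^\dagger-z)w=\sigma,\qquad zD=\int g'\dot g .$$

The first-order correction to the kink is $-\lambda(1+2S^2)$. Hence $\sigma=T+2\lambda S''+O(\lambda^2)$, while $m^2=1+O(\lambda^2)$.

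From now on $A$, $w=GT$ and $g=Tw-w'$ refer to $\lambda=0$. Their first-order corrections are

$$w^{(1)}=G[2S''-(2ST+4S^3T)w],\qquad g^{(1)}=A^\dagger w^{(1)}+2S''w .$$

Set $h=-\frac43S$ and $Y=\frac23S^3+\frac83zSTw$. Differentiation gives

$$(\kappa^2-\partial^2)(hw'-\tfrac12h'w)=hT'+\tfrac32h'T+(\tfrac12h'''-2\kappa^2h')w,$$

and from this

$$w^{(1)}=hw'-\tfrac12h'w-GY,\qquad g^{(1)}=hg'+\tfrac12h'g-A^\dagger GY .$$

We insert this in $zD=\lambda\int(g'\dot g^{(1)}-g^{(1)}\dot g')+O(\lambda^2)$. The term $hg'$ cancels. We use $Ag'=zw'+S^2(1-g)$, $GS^2=w'$, $Gw'=\dot w'$ and $\dot G=G^2$. With $v=-G(S^2g)$, the result is $zD=\lambda(I_1-I_2)+O(\lambda^2)$, where

$$I_1=\frac23\int ST\,(g'\dot g-g\dot g'),\qquad I_2=\int\Big[\dot Y\,(w'+z\dot w'+v)+Y\,G(v+S^2\dot g)\Big].\tag{30}$$

We show that $I_1\le0<I_2$, using three monotonicity properties on $x>0$.

First, $w'$ and $\dot w'$ are positive and decreasing, being convolutions of positive, even, decreasing functions.

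Second, the ratios $w'/S^2$, $\dot w'/w'$ and $\dot w/w$ increase. For the first ratio, note that

$$\sum_\pm\frac{S^2(x\pm y)}{S^2(x)}=\sum_\pm(\cosh y\pm T(x)\sinh y)^{-2}$$

increases with $x$. For the second, $G$ acts on even functions through the half-line kernel $G(x,y)=\kappa^{-1}\cosh(\kappa\min(x,y))\,e^{-\kappa\max(x,y)}$. For positive $f_1,f_2$ this gives

$$Gf_1\,(Gf_2)'-(Gf_1)'\,Gf_2=\frac1\kappa\iint_{0<y<x<y'}\cosh(\kappa y)\,e^{-\kappa y'}\big[f_1(y)f_2(y')-f_2(y)f_1(y')\big]\,dy\,dy' .$$

So $G$ preserves increasing ratios. The third ratio follows from the second by integration. With $d_0=w'(0)$ and $d_1=\dot w'(0)$, we deduce

$$w\ge d_0T,\qquad \frac{\dot w}{w}\ge\frac{d_1}{d_0},\qquad\frac{\dot w'}{w'}\ge\frac{d_1}{d_0},\qquad d_0^2\le d_1\le\frac{d_0}{\kappa^2}.\tag{31}$$

The last two bounds come from applying $G$ to $d_0S^2\le w'\le d_0$.

Third, $g$ increases, since $g'=S^2w+Tw'-w''>0$. Also $\int Sg=-\int(Sw)'=0$. Thus $Sg$ changes sign once, from negative to positive, and has zero integral. The weight $G(x,y)S(y)$ decreases in $y$ because $\kappa<1$. It follows that $v\ge0$.

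Now put $\mathcal W_1=w'\dot w-w\dot w'$ and $\mathcal W_2=w''\dot w'-w'\dot w''$. Both are nonpositive for $x>0$ by the second property. Since $g'\dot g-g\dot g'=\mathcal W_1-T\mathcal W_1'+\mathcal W_2$, an integration by parts gives

$$I_1=\frac23\int ST\,(3S^2\mathcal W_1+\mathcal W_2)\le0 .$$

In $I_2$ we may drop $v$, as $Y,\dot Y\ge0$. We also have $\dot g=T\dot w-\dot w'\ge-d_1$. Let $\ell=1+zd_1/d_0$. By Eq. (31), $\ell\ge d_1/d_0\ge d_0$, and hence $\ell^2-zd_1\ge\ell\ge d_1/d_0$. Therefore

$$I_2\ge\frac83(\ell^2-zd_1)\int STww'-\frac23d_1\int S^3w'\ge\frac23d_1\int S^3(4-5S^2)\,\frac{w'}{S^2}.$$

On $x>0$ the function $S^3(4-5S^2)$ changes sign once, from negative to positive. Its integral over the line is $\pi/8$, and the weight $w'/S^2$ is positive and increasing. So $I_2>0$, and $D$ has the sign of $-\lambda$ for small $\lambda$.

It remains to show that the sine-Gordon amplitude $a$ has only isolated zeros. We continue it to low frequency, where the kink moves rigidly. Put $\kappa_n=\sqrt{1-n^2z}$. For $0<z<N^{-2}$, Eq. (7) has bounded solutions for all $n\le N$, with $u_n-u_n(\infty)=O(e^{-\kappa_n|x|})$. Let $a$ be the coefficient of $e^{-\kappa_Nx}$ in $u_N$ at $+\infty$. Applying $A$ gives

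$$2\kappa_N(1-\kappa_N)\,a=\int e^{\kappa_Nx}\,A(L-N^2z)[u_N-u_N(\infty)]\,dx .$$

The integrand is determined by $u_1,\dots,u_{N-1}$, and the integral converges while $|\operatorname{Re}\kappa_N|<\min_{0\le j<N}\operatorname{Re}\kappa_j$. So $a$ is meromorphic in $\kappa_N$ near the path formed by $0\le\kappa_N<1$ and $\kappa_N=ik$ with $z<(N-1)^{-2}$. On the second part of the path it equals $a_+$. It suffices to show that $a\ne0$ for small $z$.

Let $v_n=z^nu_n$, so that $v_n(\infty)=O(z^n)$. We claim that, as $z\to0$,

$$v_n\to\frac{(-\pi/4)^n}{n!}K^{(n)}\ \text{ uniformly},\qquad |v_n-v_n(\infty)|+|v_n'|\le Ce^{-\kappa_n|x|}.\tag{32}$$

Through order $\zeta^N$, the series $\Phi=K+\sum v_n\zeta^n$ satisfies

$$-z(\zeta\partial_\zeta)^2\Phi-\Phi''+\sin\Phi=z\zeta,\qquad \int\Phi'\,(\zeta\partial_\zeta)^2\Phi\,dx=-2\pi\zeta .\tag{33}$$

The second identity follows from the first on multiplying by $\Phi'$ and integrating. At $z=0$ both are satisfied by $K(x-\pi\zeta/4)$.

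Assume Eq. (32) for indices below $n$. The lower derivatives $v_j'$ then converge too, by their differential equations. The first identity in Eq. (33) gives the convergence of the part of $v_n$ orthogonal to $K'$, since zero is an isolated simple eigenvalue of $L$. The second identity expresses $n^2\int K'v_n$ through lower orders and gives the convergence of the remaining part.

For the decay, write $(\kappa_n^2-\partial^2)[v_n-v_n(\infty)]=f_n$, where $f_n$ is $[\Phi-\sin\Phi]_n$ minus its limit at infinity. The nonlinearity is cubic at the vacua, and $v_n$ itself enters only through $2S^2v_n$. Every other term of $f_n$ contains either two decaying factors, or one decaying factor and two constants $v_j(\infty)$. Hence

$$|f_n|\le C\big(e^{-2\kappa_n|x|}+z^2e^{-\kappa_{n-1}|x|}\big).$$

Since $\kappa_{n-1}-\kappa_n\ge z/2$, the integral $\int e^{\kappa_n|x|}|f_n|$ is bounded, and the second term contributes only $O(z)$ to it. This proves Eq. (32).

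By dominated convergence, $z^Na=(2\kappa_N)^{-1}\int e^{\kappa_Nx}f_N$ tends to the tail coefficient of the limit in Eq. (32). That coefficient is $-4(\pi/4)^N/N!\ne0$. Together with Eq. (29), this completes the proof of Theorem 3.

We close by comparing with the earlier results. The first term of Eq. (10) is the exact weak-damping counterpart of the formula of Ref. [6]. The second term supplies the phonon contribution conjectured in Ref. [3]. The reversal in those works was seen at $\lambda=-0.5$ and $\omega=0.4$, where $m\approx1.27$ and so $N=4$. For even $N$ and $\lambda<0$, Eq. (13) gives a positive velocity above $\alpha_{cr}$ and a negative one below it, and $\alpha_{cr}$ grows with $\epsilon$. All three features were observed. Those simulations used $\epsilon=|\lambda|=0.5$, however, and the spectrum in Ref. [6] also contains a line at $7\omega/2$. The agreement is therefore only qualitative. A sharper test is the alternation of the reversal between successive frequency windows at weak drive.

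For the SGE, the symmetry of the potential makes the solutions of Theorem 3(a) come in pairs $\pm V$. Unlike the motion on a ring [8], they need no returning waves, because the Doppler shift alone makes the emission asymmetric. We do not expect the fastest of them to be stable on the infinite line, since the usual Mathieu estimate makes the background unstable for $\epsilon^2/\alpha>8\omega(\omega^2-1)^2$. Determining which of the locked kinks are attractors, and how they respond to noise, remains open.

---

[1] P. Reimann, Phys. Rep. **361**, 57 (2002).

[2] F. Marchesoni, Phys. Rev. Lett. **77**, 2364 (1996).

[3] M. Salerno and N. R. Quintero, Phys. Rev. E **65**, 025602(R) (2002); arXiv:nlin/0107011.

[4] G. Costantini, F. Marchesoni, and M. Borromeo, Phys. Rev. E **65**, 051103 (2002).

[5] M. Salerno and Y. Zolotaryuk, Phys. Rev. E **65**, 056603 (2002); S. Flach, Y. Zolotaryuk, A. E. Miroshnichenko, and M. V. Fistul, Phys. Rev. Lett. **88**, 184101 (2002); L. Morales-Molina, N. R. Quintero, F. G. Mertens, and A. Sánchez, Phys. Rev. Lett. **91**, 234102 (2003).

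[6] N. R. Quintero, B. Sánchez-Rey, and M. Salerno, Phys. Rev. E **72**, 016610 (2005); arXiv:nlin/0405023.

[7] N. R. Quintero and A. Sánchez, Eur. Phys. J. B **6**, 133 (1998); arXiv:cond-mat/9808288.

[8] E. Goldobin, B. A. Malomed, and A. V. Ustinov, Phys. Rev. E **65**, 056613 (2002); arXiv:nlin/0203058.

[9] Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989); P. Forgács, Á. Lukács, and T. Romańczukiewicz, Phys. Rev. D **77**, 125012 (2008).

[10] K. Kirchgässner, J. Differential Equations **45**, 113 (1982).

[11] J. Shatah, Comm. Pure Appl. Math. **38**, 685 (1985).

[12] M. Kowalczyk, Y. Martel, C. Muñoz, and H. Van Den Bosch, Ann. PDE **7**, 10 (2021).

[13] Yu. S. Kivshar, D. E. Pelinovsky, T. Cretegny, and M. Peyrard, Phys. Rev. Lett. **80**, 5032 (1998).
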